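\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont, leftmargin=*, widest=iii}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repkey}{Theorem~\ref{thm:key}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\dJ}{d_J}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[Timelike lines and flat squares]
{Timelike lines and flat squares in the space of Cauchy hypersurfaces}
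\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a spatially compact, timelike geodesically complete spacetime
  with the timelike convergence condition.
  Takahashi proved that each of four properties of its space $(\mathcal{C}_M, d_J)$ of Cauchy hypersurfaces
  characterizes the splitting of the spacetime:
  containing a $(1, \varepsilon)$-quasi-geodesic line, being quasi-isometric to $\mathbf{R}$,
  being Gromov hyperbolic, and having at least two ends.
  We give a short proof of this theorem from the Lorentzian splitting theorem and classical causality theory.
  If there is no timelike line, then the midpoint of two parallel hypersurfaces
  reaches arbitrarily far into both the future and the past.
  Truncating it produces large flat squares in $\mathcal{C}_M$, as well as paths around every ball.
  The proof needs no limit curve argument, no Busemann functions,
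  and neither the geodesic property of $\mathcal{C}_M$ nor the quasi-isometry invariance of hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Riemannian compactness arguments seldom carry over to spacetimes,
because the Lorentzian distance $d$ is not a metric.
A true metric appears when one compares hypersurfaces instead of points:
Lange and Peteranderl~\cite{LP} showed that $d$ induces a Hausdorff-type metric $\dJ$
on the set $\CM$ of Cauchy hypersurfaces of a spacetime $M$.
Takahashi~\cite{Ta} then found that, in the cosmological setting,
the large-scale shape of $(\CM, \dJ)$ decides whether $M$ is a product.
The purpose of this article is to give a short proof of that theorem.

The starting point is the Lorentzian version of the Cheeger--Gromoll theorem~\cite{CG}.
By the \emph{timelike convergence condition} we mean the inequality $\Ric(v, v) \geq 0$ for all timelike $v$.
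A unit speed timelike geodesic $\gamma \colon \R \to M$ is a \emph{complete timelike line}
if $d(\gamma(s), \gamma(s')) = s' - s$ whenever $s \leq s'$.

\begin{fact}[Eschenburg~\cite{Es}; see also~\cite{Ga, Ne}]\label{fact:splitting}
  A globally hyperbolic, timelike geodesically complete spacetime
  which satisfies the timelike convergence condition and has a complete timelike line
  is isometric to $(\R \times S, -dt^2 + h)$ for some complete Riemannian manifold $(S, h)$.
\end{fact}

Bartnik asked whether a compact Cauchy hypersurface can take the place of the line.

\begin{conjecture}[Bartnik~\cite{Ba}]\label{conj:bartnik}
  The conclusion of Fact~\ref{fact:splitting} remains true
  if spatial compactness is assumed instead of the existence of a complete timelike line.
\end{conjecture}

Completeness and spatial compactness alone do not produce a line~\cite{EhG}.
The conjecture is known under a variety of extra hypotheses, for example those of~\cite{Ba, EsG, GV, GH};
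an overview is given in~\cite[Section 1.4]{Mi}.
A general proof was announced in~\cite{MO},
but the later articles~\cite{Mi, Ta} regard the problem as open (see also~\cite{GMO}),
and we make no use of~\cite{MO}.

\emph{The splitting criteria.}
The following is the main theorem of~\cite{Ta}, where it appears as Theorem~7.6.
Its terms are explained in Section~\ref{sec:prelim}.

\begin{repmain}
  For a globally hyperbolic, spatially compact, timelike geodesically complete spacetime $(M, g)$
  with the timelike convergence condition, these five statements are equivalent:
  \begin{enumerate}
    \item $(M, g)$ is isometric to $(\R \times S, -dt^2 + h)$
          for a compact Riemannian manifold $(S, h)$ with $\Ric_h \geq 0$;
    \item for some $\varepsilon \geq 0$, there is a $(1, \varepsilon)$-quasi-geodesic line in $(\CM, \dJ)$;
    \item there is a quasi-isometry from $(\CM, \dJ)$ to $\R$;
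    \item $(\CM, \dJ)$ is $\delta$-hyperbolic for some $\delta \geq 0$;
    \item the number of ends of $(\CM, \dJ)$ is at least two.
  \end{enumerate}
\end{repmain}

That (i) implies the other statements is a computation in a product.
For the converse, the proof in~\cite{Ta} first shows that $\CM$ is injective, and hence geodesic.
It then passes from (iii) to (iv) by the quasi-isometry invariance of hyperbolicity,
from (iv) to (ii) by a study of the parallel sets of a hypersurface, which builds on~\cite{Mi},
and from (v) to (ii) by a limit of geodesics in $\CM$.
Finally, it obtains a timelike line from (ii) by a limit curve argument, in which a null limit has to be excluded.
Some of these steps can be replaced by quoting results from~\cite{GH, HL, LP, Mi},
which moves the corresponding work to those articles.

\emph{From the absence of lines to flat squares.}
We argue in the opposite direction and describe $\CM$ when $M$ has no line.
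No curvature condition is needed for this.

\begin{repkey}
  Let $(M, g)$ be globally hyperbolic, spatially compact and timelike geodesically complete,
  and suppose that it has no complete timelike line.
  Let $B_r \subset \CM$ be the closed ball of radius $r$ about a smooth spacelike Cauchy hypersurface $\Sigma$. Then:
  \begin{enumerate}[label=(\alph*)]
    \item $2r - \diam B_r \to \infty$ as $r \to \infty$;
    \item for every $R > 0$, the square $[0, R]^2$ with the maximum norm embeds isometrically in $(\CM, \dJ)$;
    \item for every $R > 0$, the set $\CM \setminus B_R$ is path connected.
  \end{enumerate}
\end{repkey}

Here (a) rules out (ii), (b) rules out (iii) and (iv),
and (c) rules out (v) once we know that the balls are compact.
The proof rests on three observations about the signed distance $\tau$ from $\Sigma$.
First, if (a) fails, then $\tau$ agrees with proper time, up to a fixed error, along arbitrarily long maximizing geodesics.
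Their points at integer times subconverge, and joining the limit points gives a timelike line.
Second, the hypersurface $T$ equidistant from $\{\tau = -r\}$ and $\{\tau = r\}$
extends to distance at least $r - \frac{1}{2} \diam B_r$ on \emph{both} sides of $\Sigma$.
Third, $T$ can be cut off independently from below and from above.
The two cutting levels are the coordinates of the square in (b), and moving one of them gives the paths in (c).

\emph{Relation to earlier work.}
Several ingredients are known, and we reprove them so that the argument is complete.
Signed distances and their level sets are studied in~\cite{GV, LP, Mi, Ta};
in particular, Lemma~\ref{lem:slab} is contained in~\cite[Theorem 2.4]{Mi}.
The compactness of balls is~\cite[Proposition 3.5]{Ta}, and it also follows from~\cite{LP} together with~\cite{HL}.
Our proof of it uses Hausdorff limits of achronal sets, as in~\cite{GV}.
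Part (a) is essentially Minguzzi's criterion~\cite[Theorems 7.2 and 7.3]{Mi}
and is close to~\cite[Theorem 6.1]{Ta}; here only the proof is different.
The paths in (c) are adapted from~\cite[Proposition 7.9]{Ta},
where hypersurfaces are cut off at the levels of a temporal function,
and our treatment of products follows~\cite[Proposition 7.2]{Ta}.
To our knowledge, the midpoint estimate (Lemma~\ref{lem:midpoint}) and part (b) are new,
although a flat plane in $\CM$ is exhibited for de Sitter spacetime in~\cite[Example 7.16]{Ta}.

Section~\ref{sec:prelim} contains the definitions and the classical facts on which we rely.
Section~\ref{sec:basic} deals with signed distances and the compactness of balls,
and Section~\ref{sec:line} with the construction of timelike lines.
Theorem~\ref{thm:key} is proved in Section~\ref{sec:squares} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:remarks} records two by-products.

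\section{Preliminaries}\label{sec:prelim}

This section lists the notation and the background results used below.

\subsection{Spacetimes}

Our reference for causality theory is~\cite[Chapter 14]{On}.
Spacetimes are smooth, connected, time-oriented and of dimension at least two,
and timelike curves are taken to be future-directed.
The symbols $\ll$, $\leq$ and $I^\pm$ have their usual meaning.
The \emph{Lorentzian distance} $d(p, q)$ is the supremum of the lengths of the future-directed causal curves from $p$ to $q$,
and is $0$ if there are none.
For subsets or points $A$ and $B$, we write $d(A, B)$ for the supremum of $d$ over $A \times B$.

A \emph{Cauchy hypersurface} is a set that each inextendible timelike curve meets exactly once;
it need not be smooth or acausal.
Since every point lies on such a curve, no Cauchy hypersurface is a proper subset of another one.
The spacetime is \emph{globally hyperbolic} if it has a Cauchy hypersurface,
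and \emph{spatially compact} if it has a compact one.

\emph{From now on, $(M, g)$ is globally hyperbolic, spatially compact and timelike geodesically complete.
Curvature enters only in Theorem~\ref{thm:main}.}

\begin{fact}\label{fact:causal}
  The following hold:
  \begin{enumerate}
    \item $d$ is finite and continuous, $d(p, q) > 0$ exactly when $p \ll q$,
          and $d(p, z) + d(z, q) \leq d(p, q)$ for $p \leq z \leq q$~\cite[Lemmas 14.16 and 14.21]{On};
    \item if $p \ll q$, there is a timelike curve from $p$ to $q$ of length $d(p, q)$~\cite[Proposition 14.19]{On}.
          Every such curve, parametrized by proper time, is an unbroken geodesic~\cite[Theorem 4.13]{BEE};
          we call it \emph{maximizing};
    \item a future or past inextendible timelike curve does not lie in a compact set~\cite[Lemma 14.13]{On};
    \item every Cauchy hypersurface $T$ is achronal, compact and connected,
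          and $M$ is the disjoint union of $T$ and the open sets $I^+(T)$ and $I^-(T)$~\cite[14.29--14.32]{On}.
  \end{enumerate}
\end{fact}

\begin{fact}[{\cite{BS}, \cite[Theorem 14.44]{On}}]\label{fact:smooth}
  There is a smooth spacelike Cauchy hypersurface in $M$.
  If $\Sigma$ is one and $q \in I^+(\Sigma)$, then some timelike geodesic normal to $\Sigma$
  runs from $\Sigma$ to $q$ and has length $d(\Sigma, q)$.
  The analogous statement holds for $q \in I^-(\Sigma)$.
\end{fact}

\subsection{The space of Cauchy hypersurfaces}

Let $\CM$ be the set of Cauchy hypersurfaces of $M$.

\begin{definition}[\cite{LP}]\label{def:dJ}
  For $A, B \subset M$, the number $\dJ(A, B)$ is the supremum of $d(p, q) + d(q, p)$ over $p \in A$ and $q \in B$.
\end{definition}

This is a metric on $\CM$~\cite[Theorem 1.1]{LP}.
As $M$ has no closed timelike curves, one of $d(p, q)$ and $d(q, p)$ is always zero. Therefore
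\[
  \dJ(A, B) = \max\{d(A, B), d(B, A)\}.
\]

\subsection{Notions from metric geometry}

We use the same definitions as~\cite{Ta}, which are taken from~\cite[Chapters I.8 and III.H]{BH}.
Let $(X, \rho)$ be a metric space, $\lambda \geq 1$ and $\varepsilon, \delta \geq 0$.

A \emph{$(1, \varepsilon)$-quasi-geodesic line} is a map $s \mapsto x_s$ from $\R$ to $X$, not necessarily continuous,
such that $\rho(x_s, x_{s'})$ always differs from $\abs{s - s'}$ by at most $\varepsilon$.
A map $\varphi \colon X \to \R$ is a \emph{$(\lambda, \varepsilon)$-quasi-isometry} if
\[
  \lambda^{-1} \rho(x, y) - \varepsilon \leq \abs{\varphi(x) - \varphi(y)} \leq \lambda \rho(x, y) + \varepsilon
  \qquad (x, y \in X)
\]
and the distance to $\varphi(X)$ is bounded on $\R$.
In terms of the Gromov product $(x \cdot y)_w \coloneqq \frac{1}{2}(\rho(x, w) + \rho(y, w) - \rho(x, y))$,
the space is \emph{$\delta$-hyperbolic} if
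\begin{equation}\label{eq:hyperbolic}
  (x \cdot y)_w \geq \min\{(x \cdot z)_w, (z \cdot y)_w\} - \delta \qquad (w, x, y, z \in X).
\end{equation}
A \emph{proper ray} is a continuous map $[0, \infty) \to X$ under which compact sets have compact preimages.
The \emph{ends} of $X$ are the classes of proper rays,
where two rays are identified if, for each compact $K \subset X$, they eventually lie in one and the same path component of $X \setminus K$.

We also need Blaschke's theorem: the non-empty closed subsets of a compact metric space
form a compact space under the Hausdorff distance~\cite[Theorem 7.3.8]{BBI}.

\section{Basic properties of signed distances}\label{sec:basic}

In this section, we describe Cauchy hypersurfaces as zero sets of functions and show that balls in $\CM$ are compact.

We call a continuous function $u \colon M \to \R$ \emph{steep} if $u(q) - u(p) \geq d(p, q)$ for all $p \ll q$
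(compare the rushing functions of~\cite{MiLR}).
Such a function increases strictly along timelike curves.
Sums, maxima and minima of two steep functions are steep, and adding a constant preserves steepness.
The \emph{signed distance} from $T \in \CM$ is
\[
  d_T(p) \coloneqq d(T, p) - d(p, T).
\]
By Fact~\ref{fact:causal} (i) and (iv), it is continuous, vanishes on $T$,
equals $d(T, \cdot) > 0$ on $I^+(T)$, and equals $-d(\cdot, T) < 0$ on $I^-(T)$.

\begin{lemma}\label{lem:steep}
  For every $T \in \CM$, the function $d_T$ is steep, and
  \begin{equation}\label{eq:triangle}
    d(A, B) \leq d(A, T) + d(T, B) \qquad \text{for all non-empty } A, B \subset M.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $p \ll q$.
  If $p \in T \cup I^+(T)$, take $z \in T$ with $z \leq p$ and $d(z, p) = d_T(p)$.
  Then $d_T(q) \geq d(z, q) \geq d_T(p) + d(p, q)$.
  The case $q \in T \cup I^-(T)$ is symmetric.
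  In the remaining case, $p \in I^-(T)$ and $q \in I^+(T)$, so a maximizing geodesic from $p$ to $q$ passes through some $z \in T$,
  and $d(p, q) = d(p, z) + d(z, q) \leq -d_T(p) + d_T(q)$.
  Thus $d_T$ is steep.
  Since $d_T(q) - d_T(p) \leq d(T, q) + d(p, T)$, this also gives~\eqref{eq:triangle}.
\end{proof}

\begin{lemma}\label{lem:zero}
  Let $u$ and $v$ be steep functions, each of which takes both signs on every inextendible timelike curve.
  Then $\{u = 0\}$ and $\{v = 0\}$ belong to $\CM$, and their distance is at most $\sup_M \abs{u - v}$.
\end{lemma}

\begin{proof}
  Along an inextendible timelike curve, $u$ and $v$ are continuous and strictly increasing, so each vanishes exactly once.
  If $u(p) = v(q) = 0$ and $p \ll q$, then $d(p, q) \leq u(q) - u(p) = u(q) - v(q)$.
  The same holds with $u$ and $v$ exchanged.
\end{proof}

We fix a smooth spacelike $\Sigma \in \CM$ and write
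\[
  \tau \coloneqq d_\Sigma, \qquad \Sigma_c \coloneqq \{\tau = c\}, \qquad K_r \coloneqq \{\abs{\tau} \leq r\}, \qquad
  B_r \coloneqq \{T \in \CM ; \dJ(\Sigma, T) \leq r\}.
\]
For $T \in \CM$, the image $\tau(T)$ is a compact interval $[a, b]$, and
\begin{equation}\label{eq:range}
  d(T, \Sigma) = \max\{-a, 0\}, \qquad d(\Sigma, T) = \max\{b, 0\}.
\end{equation}
In particular, $T \in B_r$ if and only if $T \subset K_r$.
By~\eqref{eq:triangle}, both quantities in~\eqref{eq:range} are $1$-Lipschitz functions of $T$.

\begin{lemma}\label{lem:slab}
  Each $K_r$ is compact, and $\tau$ increases from $-\infty$ to $\infty$ along every inextendible timelike curve.
  Hence $c \mapsto \Sigma_c$ is a $1$-Lipschitz path in $\CM$.
\end{lemma}

\begin{proof}
  Let $\nu$ be the future unit normal of $\Sigma$.
  By timelike geodesic completeness, the map $(s, x) \mapsto \exp_x(s \nu_x)$ is defined and continuous on $\R \times \Sigma$.
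  By Fact~\ref{fact:smooth}, the closed set $K_r$ lies in the image of the compact set $[-r, r] \times \Sigma$, so it is compact.
  If $\tau$ were bounded above or below along an inextendible timelike curve,
  one half of the curve would lie in some $K_r$, against Fact~\ref{fact:causal} (iii).
  For the last claim, apply Lemma~\ref{lem:zero} to the functions $\tau - c$.
\end{proof}

\begin{proposition}\label{prop:proper}
  Each ball $B_r$ is compact.
\end{proposition}

\begin{proof}
  Let $(T_k)$ be a sequence in $B_r$, and metrize the compact set $K_r$.
  By Blaschke's theorem, we may assume that $T_k$ tends to a non-empty compact set $T \subset K_r$ in the Hausdorff distance.
  Since $d$ is uniformly continuous on $K_r \times K_r$, we get
  \[
    d(T, T) = \lim_{k \to \infty} d(T_k, T_k) = 0, \qquad \lim_{k \to \infty} \dJ(T_k, T) = d(T, T) = 0.
  \]
  It remains to see that $T \in \CM$.
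  By Lemma~\ref{lem:slab}, an inextendible timelike curve intersects $K_r$ in a compact arc.
  This arc meets every $T_k$, and therefore meets $T$.
  It does so only once, because $d(T, T) = 0$.
\end{proof}

\section{From balls of large diameter to timelike lines}\label{sec:line}

The diameter of $B_r$ is at most $2r$.
We now show that a timelike line exists if this bound is nearly attained at large scales.

\begin{proposition}\label{prop:line}
  Suppose that there are $C > 0$ and $r_k \to \infty$ with $\diam B_{r_k} > 2(r_k - C)$.
  Then $M$ has a complete timelike line.
\end{proposition}

\begin{proof}
  We may assume $r_k > C$.
  The hypothesis provides two points of $K_{r_k}$ at Lorentzian distance $2\ell_k$, where $\ell_k > r_k - C$.
  Join them by a unit speed maximizing geodesic $\gamma_k \colon [-\ell_k, \ell_k] \to M$.
  Since $\tau$ is steep, the function $s \mapsto \tau(\gamma_k(s)) - s$ is non-decreasing.
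  Its initial value is at least $\ell_k - r_k > -C$, and its final value is at most $r_k - \ell_k < C$. Hence
  \[
    \gamma_k(s) \in K_{\abs{s} + C} \qquad \text{for } \abs{s} \leq \ell_k.
  \]
  These sets are compact and $\ell_k \to \infty$.
  After passing to a diagonal subsequence, $\gamma_k(m)$ converges to a point $p_m$ for every $m \in \Z$.
  By the continuity of $d$, we have $d(p_m, p_n) = n - m$ for all integers $m < n$.

  Define $\gamma \colon \R \to M$ by letting $\gamma|_{[m, m+1]}$ be a unit speed maximizing geodesic from $p_m$ to $p_{m+1}$.
  Then $\gamma|_{[m, n]}$ has length $n - m = d(p_m, p_n)$, so it is a maximizing geodesic by Fact~\ref{fact:causal} (ii).
  Thus $\gamma$ is a complete timelike line.
\end{proof}

\section{Midpoints, truncations and flat squares}\label{sec:squares}

In this section, we construct two kinds of Cauchy hypersurfaces from Lemma~\ref{lem:zero} and use them to prove Theorem~\ref{thm:key}.
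The first is a midpoint of $\Sigma_{-r}$ and $\Sigma_r$.

\begin{lemma}\label{lem:midpoint}
  For every $r > 0$, there is $T \in \CM$ such that both $d(\Sigma, T)$ and $d(T, \Sigma)$ are at least $r - \frac{1}{2} \diam B_r$.
\end{lemma}

\begin{proof}
  Put $P \coloneqq \Sigma_{-r}$, $F \coloneqq \Sigma_r$ and $L \coloneqq d(P, F) \leq \diam B_r$.
  Every inextendible timelike curve meets first $P$ and then $F$.
  The steep function $d_P + d_F$ is negative at the first of these points and positive at the second.
  Its zero set $T$ is therefore a Cauchy hypersurface contained in $I^+(P) \cap I^-(F)$.

  For $z \in T$, we have $d(P, z) = d(z, F)$ by the definition of $T$,
  and $d(P, z) + d(z, F) \leq L$ by the reverse triangle inequality.
  Hence $d(P, T) \leq L/2$ and $d(T, F) \leq L/2$.
  Now~\eqref{eq:range} and~\eqref{eq:triangle} give
  \[
    r = d(\Sigma, F) \leq d(\Sigma, T) + L/2, \qquad r = d(P, \Sigma) \leq L/2 + d(T, \Sigma). \qedhere
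  \]
\end{proof}

The second construction replaces the parts of a hypersurface below $\Sigma_a$ and above $\Sigma_b$ by pieces of these level sets.

\begin{lemma}\label{lem:truncation}
  Let $T \in \CM$.
  To each interval $[a, b] \subset \tau(T)$ with $a \leq b$ one can assign $T[a, b] \in \CM$ in such a way that:
  \begin{enumerate}
    \item $\tau(T[a, b]) = [a, b]$;
    \item $T[a, a] = \Sigma_a$, and $T[a, b] = T$ when $[a, b] = \tau(T)$;
    \item $\dJ(T[a, b], T[a', b']) \leq \max\{\abs{a - a'}, \abs{b - b'}\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $T[a, b]$ be the zero set of the steep function
  \[
    u_{a, b} \coloneqq \max\bigl\{\tau - b, \ \min\{d_T, \ \tau - a\}\bigr\}.
  \]
  We have $\tau - b \leq u_{a, b} \leq \tau - a$ and $\abs{u_{a, b} - u_{a', b'}} \leq \max\{\abs{a - a'}, \abs{b - b'}\}$.
  So Lemmas~\ref{lem:zero} and~\ref{lem:slab} show that $T[a, b] \in \CM$ and that (iii) holds. Moreover,
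  \[
    T \cap \{a \leq \tau \leq b\} \subset T[a, b] \subset \{a \leq \tau \leq b\}.
  \]
  This proves (i), since $[a, b] \subset \tau(T)$.
  It also proves (ii), since an inclusion between Cauchy hypersurfaces is an equality.
\end{proof}

\begin{theorem}\label{thm:key}
  Suppose that $M$ has no complete timelike line. Then:
  \begin{enumerate}[label=(\alph*)]
    \item $2r - \diam B_r \to \infty$ as $r \to \infty$;
    \item for every $R > 0$, the square $[0, R]^2$ with the maximum norm embeds isometrically in $(\CM, \dJ)$;
    \item for every $R > 0$, the set $\CM \setminus B_R$ is path connected.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (a) is the contrapositive of Proposition~\ref{prop:line}.
  Fix $R > 0$.
  By (a), Lemma~\ref{lem:midpoint} and~\eqref{eq:range}, there is $W \in \CM$ with
  \[
    \min_W \tau < -R, \qquad \max_W \tau > R.
  \]

  (b) The map $(x, y) \mapsto W[-x, y]$ is $1$-Lipschitz on $[0, R]^2$ by Lemma~\ref{lem:truncation} (iii).
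  By Lemma~\ref{lem:truncation} (i) and~\eqref{eq:range}, it has the left inverse $T \mapsto (d(T, \Sigma), d(\Sigma, T))$,
  which is also $1$-Lipschitz for the maximum norm.
  Hence it is an isometric embedding.

  (c) Let $T \in \CM \setminus B_R$ and $\tau(T) = [a, b]$, so that $b > R$ or $a < -R$.
  If $b > R$, the path $s \mapsto T[s, b]$, $a \leq s \leq b$, joins $T$ to $\Sigma_b$ outside $B_R$,
  and it can be continued through the $\Sigma_c$ with $c > R$ to $\Sigma_{R+1}$.
  If $a < -R$, the hypersurfaces $T[a, s]$ and the $\Sigma_c$ with $c < -R$ join $T$ to $\Sigma_{-R-1}$ in the same way.
  Both cases apply to $W$, so $\Sigma_{R+1}$ and $\Sigma_{-R-1}$ lie in the same path component.
\end{proof}

\section{Product spacetimes and the proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to treat products and to read off the coarse consequences of Theorem~\ref{thm:key}.

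\subsection{Product spacetimes}

In $(\R \times S, -dt^2 + h)$ with $(S, h)$ complete, the slices $H_c \coloneqq \{c\} \times S$ are Cauchy hypersurfaces.
Indeed, a timelike curve parametrized by $t$ has a $1$-Lipschitz projection to $S$,
so it has an endpoint in any direction in which $t$ stays bounded.

\begin{proposition}\label{prop:product}
  If $(M, g) = (\R \times S, -dt^2 + h)$ with $S$ compact, then $(\CM, \dJ)$ contains an isometric copy of $\R$,
  is quasi-isometric to $\R$, is Gromov hyperbolic, and has at least two ends.
\end{proposition}

\begin{proof}
  We have $d(p, q) + d(q, p) \leq \abs{t(q) - t(p)}$, with equality if $p$ and $q$ lie on one vertical line.
  Hence $c \mapsto H_c$ is an isometric embedding of $\R$.

  Let $D \coloneqq \diam(S, h)$.
  Two points whose heights differ by more than $D$ are joined by a timelike curve lying over a minimizing geodesic of $S$.
  So $t$ varies by at most $D$ on each $T \in \CM$.
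  Fix a vertical line, and let $\varphi(T)$ be the height at which $T$ meets it. Then $\varphi(H_c) = c$ and
  \begin{equation}\label{eq:product}
    \abs{\varphi(T) - \varphi(T')} \leq \dJ(T, T') \leq \abs{\varphi(T) - \varphi(T')} + 2D.
  \end{equation}
  Thus $\varphi$ is a quasi-isometry.
  By~\eqref{eq:product}, a Gromov product in $\CM$ minus the corresponding one in $\R$ lies in $[-D, 2D]$.
  As $\R$ is $0$-hyperbolic, $\CM$ is $3D$-hyperbolic.

  Finally, $\varphi^{-1}(0)$ is closed and bounded by~\eqref{eq:product}, so it is compact by Proposition~\ref{prop:proper}.
  For $s > 0$, every path from $H_s$ to $H_{-s}$ meets it.
  The proper rays $s \mapsto H_s$ and $s \mapsto H_{-s}$ therefore define different ends.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{theorem}[Takahashi~\cite{Ta}]\label{thm:main}
  For a globally hyperbolic, spatially compact, timelike geodesically complete spacetime $(M, g)$
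  with the timelike convergence condition, these five statements are equivalent:
  \begin{enumerate}
    \item $(M, g)$ is isometric to $(\R \times S, -dt^2 + h)$
          for a compact Riemannian manifold $(S, h)$ with $\Ric_h \geq 0$;
    \item for some $\varepsilon \geq 0$, there is a $(1, \varepsilon)$-quasi-geodesic line in $(\CM, \dJ)$;
    \item there is a quasi-isometry from $(\CM, \dJ)$ to $\R$;
    \item $(\CM, \dJ)$ is $\delta$-hyperbolic for some $\delta \geq 0$;
    \item the number of ends of $(\CM, \dJ)$ is at least two.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:product} shows that (i) implies (ii)--(v).

  If $M$ has a complete timelike line, then it is a product by Fact~\ref{fact:splitting}.
  The factor $S$ is compact because $H_0 \in \CM$,
  and $\Ric_h(w, w) = \Ric(\partial_t + w, \partial_t + w) \geq 0$ for $\abs{w}_h < 1$. So (i) holds.
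  We may therefore assume that $M$ has no complete timelike line, and we show that each of (ii)--(v) fails.

  \emph{Statement (ii) fails.}
  Suppose that $(T_s)$ is a $(1, \varepsilon)$-quasi-geodesic line.
  For $k > 0$, both $T_k$ and $T_{-k}$ lie in $B_r$ with $r \coloneqq k + \varepsilon + \dJ(\Sigma, T_0)$,
  and their distance is at least $2k - \varepsilon$.
  Then $2r - \diam B_r \leq 3\varepsilon + 2\dJ(\Sigma, T_0)$ for all $k$, contrary to Theorem~\ref{thm:key} (a).

  \emph{Statement (iii) fails.}
  Suppose that $\varphi \colon \CM \to \R$ is a $(\lambda, \varepsilon)$-quasi-isometry, and let $\sigma \coloneqq \lambda(1 + \varepsilon)$.
  For every integer $N \geq 2$, a grid in one of the squares of Theorem~\ref{thm:key} (b) gives $N^2$ points of $\CM$
  with mutual distances in $[\sigma, N\sigma]$.
  Their images are $N^2$ real numbers with mutual distances in $[1, \lambda N \sigma + \varepsilon]$.
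  Hence $N^2 - 1 \leq \lambda N \sigma + \varepsilon$, which is false for large $N$.

  \emph{Statement (iv) fails.}
  In the square $[0, 2R]^2$, take $w = (0, R)$, $z = (2R, R)$, $x = (R, 0)$ and $y = (R, 2R)$.
  Then $(x \cdot y)_w = 0$ and $(x \cdot z)_w = (z \cdot y)_w = R$.
  By Theorem~\ref{thm:key} (b), the inequality~\eqref{eq:hyperbolic} would force $\delta \geq R$ for every $R$.

  \emph{Statement (v) fails.}
  A compact set $K \subset \CM$ lies in some $B_R$.
  Since $B_R$ is compact, any two proper rays eventually stay in $\CM \setminus B_R$,
  which is a path connected subset of $\CM \setminus K$ by Theorem~\ref{thm:key} (c).
  So all proper rays define the same end.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Proposition~\ref{prop:line} also gives the quantitative estimate of~\cite[Theorem 6.1]{Ta}.
Given a $(1, \varepsilon)$-quasi-geodesic line $(T_s)$,
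one may take for $\gamma_k$ a geodesic realizing $\dJ(T_{-k}, T_k) \geq 2k - \varepsilon$.
At its endpoints $\abs{d_{T_0}} \leq k + \varepsilon$,
so the non-decreasing function $d_{T_0}(\gamma_k(s)) - s$ varies by at most $3\varepsilon$.
The line $\gamma$ inherits this bound, first at integer parameters and then everywhere by monotonicity.
After a shift of the parameter, $\gamma(0) \in T_0$ and $\abs{d_{T_0}(\gamma(s))} \leq \abs{s} + 3\varepsilon$ for all $s$.

The embeddings in Theorem~\ref{thm:key} (b) all send the origin to $\Sigma$.
By Proposition~\ref{prop:proper} and the Arzel\`a--Ascoli theorem,
they subconverge as $R \to \infty$ to an isometric embedding of the quadrant $[0, \infty)^2$ with the maximum norm.
On the other hand, \eqref{eq:product} and the grid argument above exclude such a quadrant for a product.
Conjecture~\ref{conj:bartnik} thus amounts to the assertion that
the timelike convergence condition prevents $(\CM, \dJ)$ from containing a flat quadrant.
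Our argument does not decide whether this is so.

\end{document}
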